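# Many Vortex Eigenstates of the Vorticity Operator: The Spectrum of the Quantized Vortex Gas in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kirchhoff's hamiltonian is quantized for any number of vortices and antivortices, and the structure of its spectrum is determined in every sector. The single vortex ladder of Speliotopoulos is an exactly invariant subspace of this theory. For every $n\ge1$, a system of $n+1$ vortices and $n$ antivortices has infinitely many bound states. The number with binding energy above $E$ is $g(1+\sqrt3)\pi^{-1}\log(1/E)+O(1)$, where $g$ is the ground state degeneracy of the system with one pair fewer.

## §1. Introduction

In the Kosterlitz-Thouless theory [1], a superfluid film is governed by a gas of vortices of both signs which interact logarithmically. The circulations are quantized, but the motion of the vortices is treated classically. A quantum description of this gas must account for many vortices at once, and in particular for the interplay between a vortex and the pairs around it.

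Two routes have been taken. Speliotopoulos [2] began with the states of definite vorticity of a single vortex, built creation and annihilation operators for them, and proposed a hamiltonian with eigenvalues $\epsilon n(n+1)/2$. He left open where this hamiltonian comes from and how to treat many vortices. The other route quantizes Kirchhoff's equations directly, so that a vortex behaves like a charge in the lowest Landau level [3]-[5]. The problem of two vortices has been solved in this way [6]-[8], and the gas of a single sign has been related to the quantum Hall effect [9]. When both signs are present, we know of no determination of the spectrum for more than two vortices.

We shall follow the second route for any number of vortices, and shall find that it contains the ladder of [2] exactly. Our main result concerns the states of unit vorticity. In [2] there is one such state. Here a vortex binds any number of vortex-antivortex pairs, and each added pair produces an infinite series of levels with the logarithmic counting law of the Efimov effect [10].

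The closest earlier work is that of Nishida [11]. Using the Born-Oppenheimer approximation, he predicted Efimov-like bound states for three massive particles with a logarithmic potential, and pointed out their relevance to vortices. The idea that a charge attracts a neutral pair with an inverse square potential, and so generates such a series, is found there. Kirchhoff's vortices have no mass and no kinetic energy, however, so there is no heavy particle to hold fixed. We shall prove the law without approximation, for every number of pairs, with its exact coefficient and a bounded remainder.

In **§2** we recall the classical theory and the tools we need. In **§3** we construct the many vortex Hilbert space, state the result, and prove all of it except the part on unit vorticity. That part occupies **§4**, where the system is separated into clusters, **§5**, where the wavefunctions with one distant pair are constructed, and **§6**, where the levels are counted. We conclude in **§7**.

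A word on language. By a wavefunction we shall always mean a function of the positions of the vortices, whereas the wavefunctions of [2] describe the fluid. The letter $C$ denotes constants which may depend on the number of vortices, and $\langle z\rangle=(1+|z|^2)^{1/2}$.

## §2. Background

Let $\rho_0$ be the number density of the film and $m$ the atomic mass. We measure lengths in units of $(2\pi\rho_0)^{-1/2}$ and energies in units of $\pi\hbar^2\rho_0/m$. Take $N_+$ vortices and $N_-$ antivortices, with positions $z_j$ and circulations $q_j=\pm1$, and put $N=N_++N_-$ and $Q=N_+-N_-$. Kirchhoff's energy is

$$K=-\sum_{i<j}q_iq_j\,U(z_i-z_j),\qquad U(z)=\log\frac{|z|^2}{2}+\gamma, \tag{2.1}$$

where $\gamma$ is Euler's constant. The classical theory fixes neither the length in the logarithm nor the core energy. Changing them adds a term $\alpha Q^2+\beta N$. On quantization, the components of the position $R_j=(X_j,Y_j)$ of a vortex satisfy [3]-[5]

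$$[X_j,Y_k]=iq_j\delta_{jk}. \tag{2.2}$$

We quantize only this finite dimensional phase space. The obstruction of [12], which concerns representations of all area preserving diffeomorphisms, does not arise.

The single vortex theory of [2] consists of operators obeying

$$[c,c^\dagger]=I+{\cal Q},\qquad [{\cal Q},c^\dagger]=c^\dagger,\qquad H_c=\epsilon\,c^\dagger c, \tag{2.3}$$

acting on states $|n\rangle$, $n\ge0$, with vorticity ${\cal Q}=n$ and energy $\epsilon n(n+1)/2$.

To represent eq. (2.2), let ${\cal B}\subset L^2({\bf C}^N)$ consist of the functions $f\exp(-\sum|z_j|^2/4)$, with $f$ entire in $\bar z_j$ for each vortex and in $z_j$ for each antivortex. Let $\Pi$ be the projection onto ${\cal B}$, and let ${\cal S}\subset{\cal B}$ be the rapidly decreasing states. A classical observable $F$ becomes the operator $T(F)=\Pi F\Pi$, and $R_j=T(z_j)$ satisfies eq. (2.2). We write ${\rm Op}(F)$ for the Weyl ordered operator with symbol $F$. We shall use four standard facts [13].

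(a) $T(F)={\rm Op}(\tilde F)$, where $\tilde F$ is the convolution of $F$ with $\prod_j\pi^{-1}e^{-|z_j|^2}$. Weyl ordering is preserved by linear canonical changes of variables.

(b) For a weight $\mu>0$ with $\mu(z)\le C\langle z-z'\rangle^M\mu(z')$, let $S(\mu)$ be the symbols which are $O(\mu)$ together with all their derivatives. The product of operators with symbols in $S(\mu_1)$ and $S(\mu_2)$ has its symbol in $S(\mu_1\mu_2)$. Symbols in $S(1)$ give bounded operators. If two symbols have gradients in $S(1)$, the symbol of the commutator is in $S(1)$.

(c) If $A$ has its symbol in $S(1)$, the integral kernel of $A\Pi$ is $O(\langle z-z'\rangle^{-M})$ for every $M$. By Schur's test, $\|[A\Pi,J]\|\le C_A\sup|\nabla J|$ for multiplication by a smooth function $J$.

(d) For $\Psi\in{\cal B}$, with the other variables fixed, $\sup_{z_i}|\Psi|^2\le(2\pi)^{-1}\int|\Psi|^2d^2z_i$.

## §3. The Many Vortex Hilbert Space

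Let ${\cal H}(N_+,N_-)$ be the subspace of ${\cal B}$ which is symmetric in the vortices and in the antivortices. The direct sum of these spaces is a Fock space, and the vorticity operator ${\cal Q}$ acts on each summand as the number $Q$. We define

$$H=T(K),\qquad H_{\rm tot}=H+\alpha{\cal Q}^2+\beta N .$$

The last two terms are constant in each sector. By (a), $H={\rm Op}(\tilde K)$, where

$$\tilde K=-\sum_{i<j}q_iq_j\,v(z_i-z_j),\qquad v(z)=\int_0^{|z|^2/2}\frac{1-e^{-s}}{s}\,ds. \tag{3.1}$$

The smooth function $v$ satisfies $0\le v\le|z|^2/2$ and $v=|z|^2/2+O(|z|^4)$. Also $v=2\log^+|z|+O(1)$, and its derivatives of order $k\ge1$ are $O(\langle z\rangle^{-k})$. Since $v-U$ is square integrable, (d) gives

$$\|(K-\tilde K)\Psi\|_{L^2}\le C\|\Psi\|,\qquad\Psi\in{\cal B}, \tag{3.2}$$

and the same holds for any subset of the terms in $K$. The commutators of $H$ with $X_j$ and $Y_j$ are bounded by (b). Nelson's commutator theorem [14], with $1+\sum|R_j|^2$ as comparison operator, then shows that $H$ is essentially self-adjoint on ${\cal S}$.

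When $Q\ne0$ we remove the translations, as is done for charged electron-hole complexes [15]. The impulse $P=\sum q_jR_j$ satisfies $[P_1,P_2]=iQ$ and commutes with all differences $R_i-R_j$. Thus ${\cal H}=L^2({\bf R})\otimes{\cal H}'$, and $H$ acts as an operator $H'$ on the second factor. When convenient, we regard ${\cal H}'$ as a subspace of ${\cal H}$ by fixing a Gaussian in the first factor.

A reflection interchanges vortices and antivortices, so we may take $Q\ge0$. Our result is the following.

**Theorem.**

1. *Let $N_-=0$ and $N_+=n\ge2$. The spectrum of $H'$ is discrete and unbounded below. Its highest eigenvalue is $-\binom n2\log2$, it is simple, and the next is lower by exactly $3n/4$. Moreover, if $\alpha=(\epsilon+\log2)/2$ and $\beta=(\epsilon-\log2)/2$, then for each point of the plane the Fock space has an invariant subspace on which eq. (2.3) holds and $H_{\rm tot}=H_c$.*

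2. *If $N_+=N_-\ge1$, the spectrum of $H$ is $[0,\infty)$.*

3. *If $Q\ge2$ and $N_-\ge1$, the spectrum of $H$ is the whole real line.*

4. *Let $H'_n$ be the hamiltonian for $n+1$ vortices and $n$ antivortices. The bottom $E_n$ of its spectrum is an isolated eigenvalue of finite multiplicity $g_n$, and $0=E_0>E_1>E_2>\cdots$. For $n\ge1$ the essential spectrum is $[E_{n-1},\infty)$. The number of eigenvalues below $E_{n-1}-E$, counted with multiplicity, is*

$${\cal N}_n(E)=\frac{1+\sqrt3}{\pi}\,g_{n-1}\log\frac1E+O(1),\qquad E\to0^+ . \tag{3.3}$$

We prove the first three statements now.

For two like vortices, let $l_{ij}$ be the degree of $f$ in $\bar z_i-\bar z_j$ at fixed $\bar z_i+\bar z_j$. In a state with $l_{ij}=l$, the variable $|z_i-z_j|^2/4$ has the density $s^le^{-s}/l!$. Hence

$$T\big(U(z_i-z_j)\big)=\log2+h(l_{ij}),\qquad h(l)=1+\tfrac12+\dots+\tfrac1l,\quad h(0)=0 .$$

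The space ${\cal H}'$ is spanned by the symmetric, translation invariant polynomials. Those which are homogeneous of degree $d$ form a finite dimensional invariant subspace, which is empty for $d=1$. On it $0\le l_{ij}\le d$ and $\sum_{i<j}l_{ij}=nd/2$. Concavity gives $h(l_{ij})\ge l_{ij}h(d)/d$, so that

$$H'\le-\binom n2\log2-\frac n2\,h(d).$$

Equality holds for $d=0$. It also holds for $d=2$, because $l_{ij}$ is even. This proves the claims about the spectrum.

Now let $\psi^\dagger_\eta$ create a vortex in the normalized Gaussian centered at $\eta$. The states $|n\rangle=(n!)^{-1/2}(\psi^\dagger_\eta)^n|0\rangle$ have the wavefunctions

$$(2\pi)^{-n/2}\prod_{j=1}^n\exp\left(\frac{\eta\bar z_j}{2}-\frac{|\eta|^2+|z_j|^2}{4}\right).$$

All $l_{ij}$ vanish here, so these are exact eigenstates, as they are for other pair interactions in the lowest Landau level [16]. With the stated $\alpha$ and $\beta$ their energy is $\epsilon n(n+1)/2$. The operator

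$$c^\dagger=\psi^\dagger_\eta\,\big(1+\tfrac12\psi^\dagger_\eta\psi_\eta\big)^{1/2}$$

maps $|n\rangle$ to $\sqrt{(n+1)(n+2)/2}\,|n+1\rangle$, and eq. (2.3) follows. This proves statement 1.

Next, $v(z)=\int(1-\cos k\cdot z)\,d\nu(k)$ with $d\nu=e^{-|k|^2/2}d^2k/(\pi|k|^2)$. Putting $\omega_k=\sum_jq_je^{ik\cdot R_j}$, we find

$$H=\frac12\int\omega_k^\dagger\omega_k\,d\nu(k)\ge0\qquad\text{when }Q=0. \tag{3.4}$$

For a single pair, the components of $\zeta=R_+-R_-$ commute, and $H=v(\zeta)$ has spectrum $[0,\infty)$. We claim that in general

$${\rm spec}\,H(N_+,N_-)\supset{\rm spec}\,H(N_+-1,N_--1)+[0,\infty). \tag{3.5}$$

To see this, take approximate eigenvectors in ${\cal S}$ for the smaller system and for the pair, and translate the pair far away. The norm of the interaction acting on the product state is at most the $L^2$ norm of the classical interaction times that state.

The part of this interaction built from $v$ is bounded by $C|z_+-z_-|$ and tends to zero pointwise, since the pair is neutral. The part built from $v-U$ is square integrable and concentrated where the product state becomes small. Both contributions therefore vanish in the limit. So do the overlaps with the exchanged states, and symmetrizing gives an approximate eigenvector. This proves eq. (3.5).

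Statement 2 follows from eqs. (3.4) and (3.5). Statement 3 follows from eq. (3.5), because the spectrum of $H(Q,0)$ is unbounded below.

## §4. Separation into Clusters

From now on $Q=1$ and $N=2n+1$. We argue by induction on $n$, in the manner of the theorems of Hunziker, van Winter and Zhislin for atoms [14]. Assume that $E_0>\dots>E_{n-1}$, and that $\Sigma\equiv E_{n-1}$ is an isolated eigenvalue of finite multiplicity $g$. For $n=1$ this is trivial, with $g=1$. Our aim in this section is to show that, up to finitely many states, an energy close to $\Sigma$ requires a ground state cluster and one slowly moving pair.

We begin with a classical estimate, similar to the ball constructions of [17]. For $r\ge1$, join two vortices whenever their distance is at most $r$, and let $Q_\lambda(r)$ be the vorticities of the resulting clusters. If $d_{ij}$ is the least $r$ at which $i$ and $j$ belong to one cluster, then $d_{ij}\le|z_i-z_j|\le Nd_{ij}$. Replacing $v(z_i-z_j)$ by $2\log^+d_{ij}+O(1)$ gives

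$$\tilde K=\int_1^\infty\Big(\sum_\lambda Q_\lambda(r)^2-1\Big)\frac{dr}{r}+O(1). \tag{4.1}$$

The $Q_\lambda$ are integers which sum to one. The bracket is therefore nonnegative, and it is at least one if more than one cluster is charged. In particular $\tilde K\ge-C$, and by eq. (3.2), $H'_n$ is bounded below.

We also need to know that the ground states $\phi_1,\dots,\phi_g$ of $H'_{n-1}$ lie in ${\cal S}$. Let $y$ be the list of all differences $z_i-z_j$, and consider $A={\rm Op}(\langle y\rangle)$ for the smaller system. This elliptic operator commutes with permutations, and its smooth vectors are exactly the states in ${\cal S}$ [13]. By (b), all repeated commutators of $A$ with $H'_{n-1}$ are bounded. Hence the resolvent, and with it the projection onto the isolated eigenvalue $\Sigma$, varies smoothly in norm under conjugation by $e^{itA}$. This projection therefore preserves ${\cal S}$. It has finite rank and ${\cal S}$ is dense, so its range lies in ${\cal S}$.

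Let $a$ be any of the $n(n+1)$ vortex-antivortex pairs, let $\zeta_a$ be its separation, and let $\bar a$ be the remaining cluster. Let $G_a$ project the internal variables of $\bar a$ onto the span of $\phi_1,\dots,\phi_g$. Choose a smooth radial function $0\le\chi\le1$ which equals one for $|\zeta|\le1$ and vanishes for $|\zeta|\ge2$, and put

$$\Gamma_a=G_a\,\chi(\zeta_a).$$

If $y_a$ lists the differences within $a$ and within $\bar a$, the symbol of $\Gamma_a$ lies in $S(\langle y_a\rangle^{-M})$ for every $M$.

Choose $\delta>0$ so small that $v(\zeta)\ge\delta$ for $|\zeta|\ge1$, and that both $E_0,\dots,E_{n-2}$ and the spectrum of $H'_{n-1}$ other than $\Sigma$ lie above $\Sigma+\delta$. On states symmetric in $\bar a$ we then have

$$H_{\bar a}+v(\zeta_a)\ge\Sigma+\delta-\delta\Gamma_a^2 . \tag{4.2}$$

**Lemma 1.** *There is a finite dimensional subspace ${\cal F}\subset{\cal H}'$ such that*

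$$\langle\Phi,(H'_n-\Sigma)\Phi\rangle\ge\tfrac12\delta\|\Phi\|^2$$

*whenever $\Phi$ is in the domain of $H'_n$, is orthogonal to ${\cal F}$, and is annihilated by every $\Gamma_a$.*

*Proof.* It suffices to show that the essential spectrum of the semibounded operator $H'_n+\delta\sum_a\Gamma_a^2$ lies in $[\Sigma+\delta,\infty)$.

Let $\Psi\in{\cal H}'\cap{\cal S}$ be normalized. Fix a large $\Lambda_0$ and a large integer $M$, and consider the scales $\Lambda=\Lambda_0^{2^k}$, $0\le k<M$. The intervals $[\Lambda,\Lambda^2)$ are disjoint. For one of these scales, the set $Z$ on which some distance $|z_i-z_j|$ lies in $[\Lambda,\Lambda^2)$ therefore has probability at most $N^2/M$ under $|\Psi|^2$. We use this scale.

For each partition $b$ of the vortices and antivortices into blocks, put

$$J_b=\prod_{i\sim j}\chi\Big(\frac{z_i-z_j}{\Lambda}\Big)\prod_{i\not\sim j}\Big[1-\chi\Big(\frac{2(z_i-z_j)}{\Lambda^2}\Big)\Big],$$

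where $i\sim j$ means that $i$ and $j$ share a block. On the support of $J_b$, distances are at most $2\Lambda$ within blocks and at least $\Lambda^2/2$ between blocks. These supports are disjoint, and $|\nabla J_b|\le C/\Lambda$. Outside $Z$ exactly one $J_b$ equals one. We may thus split

$$\langle\Psi,H\Psi\rangle=\sum_b\int KJ_b^2|\Psi|^2+\int K\Big(1-\sum_bJ_b^2\Big)|\Psi|^2 .$$

By $\tilde K\ge-C$, eq. (3.2) and the Schwarz inequality, the last integral is at least $-CM^{-1/2}$. The other terms are of three kinds.

*One block.* The term is at least $-C\|J_b\Psi\|$. The symbol of $T(J_b^2)$ decreases rapidly in $y$, so this operator is compact on ${\cal H}'$.

*More than one charged block.* Eq. (4.1) gives $\tilde K\ge\log\Lambda-C$ on the support of $J_b$. By eq. (3.2), the term is at least

$$(\log\Lambda-C)\|J_b\Psi\|^2-C\|J_b\Psi\|\ \ge\ (\Sigma+\delta)\|J_b\Psi\|^2-C/\log\Lambda .$$

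*Several blocks, exactly one of them charged.* Of any two blocks, one is neutral. On the support of $J_b$ we thus have $K=K_b+O(1/\Lambda)$, where $K_b$ contains only the interactions within blocks. Put $\Phi_b=\Pi J_b\Psi$. By (c), $\|J_b\Psi-\Phi_b\|\le C/\Lambda$.

On the support of $J_b$ we have $|\tilde K_b|\le C\log\Lambda$, and $[\tilde K_b,\Pi]$ is bounded by (c). Together with eq. (3.2), this bounds both $\|K_bJ_b\Psi\|$ and $\|K_b\Phi_b\|$ by $C\log\Lambda$. Consequently,

$$\int KJ_b^2|\Psi|^2=\langle\Phi_b,T(K_b)\Phi_b\rangle+O(\Lambda^{-1}\log\Lambda).$$

The state $\Phi_b$ is symmetric within each block, and by eq. (3.4) the neutral blocks have nonnegative energy. If the charged block has $2k+1$ members with $k\le n-2$, the expectation is at least $(\Sigma+\delta)\|\Phi_b\|^2$. Otherwise $b=\{a,\bar a\}$ for some pair $a$, and eq. (4.2) applies. In that case (c) gives $\|\Gamma_a\Phi_b\|\le\|\Gamma_a\Psi\|+C/\Lambda$.

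Adding the terms, and using $\sum_b\|J_b\Psi\|^2\ge1-N^2/M$, we obtain

$$\langle\Psi,H\Psi\rangle+\delta\sum_a\|\Gamma_a\Psi\|^2\ge\Sigma+\delta-\frac{C}{\sqrt M}-\frac{C}{\log\Lambda_0}-C\max_\Lambda\|J_{\rm one}\Psi\|,$$

where $J_{\rm one}$ belongs to the partition with one block, and the maximum is over the $M$ scales. Along any sequence of states tending weakly to zero, the last term vanishes by compactness. Since $M$ and $\Lambda_0$ are arbitrary, Weyl's criterion proves the claim. ∎

## §5. Wavefunctions with a Distant Pair

We now construct the states which Lemma 1 excludes and compute their energy.

Fix a pair $a$, with positions $R_\pm$. The cluster $\bar a$ has unit vorticity, so its center of vorticity is $P_{\bar a}=\sum_{j\in\bar a}q_jR_j$. Define

$$\xi_j=R_j-P_{\bar a}\quad(j\in\bar a),\qquad x=R_--P_{\bar a},\qquad\zeta=R_+-R_- .$$

By eq. (2.2), the $\xi_j$ commute with $x$ and $\zeta$. The components of $x$ commute with one another, as do those of $\zeta$. The only nonzero commutators between $x$ and $\zeta$ are $[x_1,\zeta_2]=i$ and $[x_2,\zeta_1]=-i$. We may therefore take $x$ to be an ordinary coordinate in the plane, and

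$$\zeta=(-p_2,p_1),\qquad p=-i\nabla_x .$$

This identification of dipole moment with momentum is familiar for magnetic excitons [18].

Let ${\cal L}$ be the space of square integrable functions $u=(u_1,\dots,u_g)$ of $x$ whose Fourier transforms vanish for $|p|>2$. Write $\phi u=\sum_k\phi_k\otimes u_k$, and define the symmetric state

$$Vu=\sqrt{n(n+1)}\ {\rm Sym}(\phi u).$$

A symmetric state orthogonal to $V{\cal L}$ is annihilated by every $\Gamma_a$.

With $r=|x|$ and $L=x_1p_2-x_2p_1$, put

$$I_0=-\nabla v(x)\cdot\zeta=\frac{2(1-e^{-r^2/2})}{r^2}\,L,\qquad{\cal E}[u]=\int\Big(\frac{|\nabla u|^2}{\langle x\rangle}+\frac{|u|^2}{\langle x\rangle^3}\Big)d^2x . \tag{5.1}$$

The operator $I_0$ is the leading interaction between the pair and the cluster. The form ${\cal E}$ will control every correction to it.

**Lemma 2.** *For $u\in{\cal L}$, the state $Vu$ is in the domain of $H'_n$, and*

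$$\|Vu\|^2=\|u\|^2+O(\|\langle x\rangle^{-2}u\|^2), \tag{5.2}$$

$$\langle Vu,(H'_n-\Sigma)Vu\rangle=\langle u,(v(p)+I_0)u\rangle+O({\cal E}[u]). \tag{5.3}$$

*For $\Phi\in{\cal H}'$ orthogonal to $V{\cal L}$,*

$$|\langle\Phi,(H'_n-\Sigma)Vu\rangle|\le C\|\Phi\|\,{\cal E}[u]^{1/2}. \tag{5.4}$$

*Proof.* We first take $u$ to be a Schwartz function. Then

$$(H-\Sigma)\phi u=\phi\,v(p)u+I\phi u,$$

where the symbol of $I$ is

$$\sum_{j\in\bar a}q_j\big[v(x-\xi_j)-v(x+\zeta-\xi_j)\big]={\bf f}\cdot\zeta,\qquad{\bf f}=-\sum_{j\in\bar a}q_j\int_0^1\nabla v(x+s\zeta-\xi_j)\,ds .$$

The difference between ${\rm Op}({\bf f}\cdot\zeta)$ and ${\rm Op}({\bf f})\cdot\zeta$ is proportional to the curl of ${\bf f}$ in $x$, which vanishes. Thus $I={\rm Op}({\bf f})\cdot\zeta$ exactly.

Use now the bounds on the derivatives of $v$, the inequality $\langle x+z\rangle^{-1}\le C\langle x\rangle^{-1}\langle z\rangle$, and $\sum_{j\in\bar a}q_j=1$. They give

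$${\bf f}\in S(\langle x\rangle^{-1}\langle y_a\rangle),\qquad{\bf f}+\nabla v(x)\in S(\langle x\rangle^{-2}\langle y_a\rangle^3).$$

Put $\tilde\Gamma_a=G_a\chi(\zeta_a/2)$, which leaves $\phi u$ and $\zeta\phi u$ unchanged. Its symbol decreases rapidly in $y_a$. By (b), the operators

$${\rm Op}({\bf f})\,\tilde\Gamma_a\langle x\rangle\qquad\text{and}\qquad\langle x\rangle^{3/2}\,{\rm Op}({\bf f}+\nabla v)\,\tilde\Gamma_a\langle x\rangle^{1/2}$$

are bounded. It follows that

$$\|I\phi u\|\le C{\cal E}[u]^{1/2},\qquad\langle\phi u,I\phi u\rangle=\langle u,I_0u\rangle+O({\cal E}[u]). \tag{5.5}$$

By closure, the domain statement and eq. (5.5) extend to all of ${\cal L}$. Since $v(p)u\in{\cal L}$, the first estimate gives eq. (5.4).

It remains to bound the exchange terms. For $A=1$ or $A=H-\Sigma$,

$$\langle Vu,AVu\rangle=\sum_{a'}\langle\tau_{a'}\phi u,A\phi u\rangle,$$

where the permutation $\tau_{a'}$ carries the pair $a$ to $a'$. If $a'\ne a$, the blocks of $\{a,\bar a\}$ and $\{a',\bar a'\}$ together link all $N$ labels. Hence $\langle y\rangle\le C\langle y_a\rangle\langle y_{a'}\rangle$. By (b), the symbol of $\tilde\Gamma_{a'}A\tilde\Gamma_a$ then decreases rapidly in all the differences.

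Let $x'$ be the coordinate $x$ belonging to $a'$. We conclude that $\langle x'\rangle^2\tilde\Gamma_{a'}A\tilde\Gamma_a\langle x\rangle^2$ is bounded, so each term with $a'\ne a$ is $O(\|\langle x\rangle^{-2}u\|^2)$. The term with $a'=a$, together with eq. (5.5), gives eqs. (5.2) and (5.3). ∎

## §6. Counting the Bound States

We shall bound ${\cal N}_n(E)$ from both sides by the variational principle, using the comparison form

$$D[w]=\tfrac12\|\nabla w\|^2+\langle w,I_0w\rangle .$$

We first need to know that changing the high momentum part of a function is harmless. Let $\sigma(p)\in S(1)$ be real, with $\sigma(0)=1$. Then $\sigma-1=\sigma_1(p)\cdot p$ with $\sigma_1\in S(1)$. By (b), such multipliers are bounded on $L^2$ with any weight $\langle x\rangle^s$. Since $I_0$ is symmetric,

$$\langle\sigma w,I_0\sigma w\rangle-\langle w,I_0w\rangle=\langle(\sigma-1)w,I_0\sigma w\rangle+\langle I_0w,(\sigma-1)w\rangle .$$

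Each term on the right contains two gradients of $w$ and the factor $\nabla v=O(\langle x\rangle^{-1})$. Therefore

$${\cal E}[\sigma w]\le C{\cal E}[w],\qquad\langle\sigma w,I_0\sigma w\rangle=\langle w,I_0w\rangle+O({\cal E}[w]). \tag{6.1}$$

For the lower bound, take any $w\in H^1({\bf R}^2;{\bf C}^g)$ and put $u=\chi(p)w$. By Lemma 2, eq. (6.1) and $v(p)\le|p|^2/2$,

$$\langle Vu,(H'_n-\Sigma+E)Vu\rangle\le D[w]+C{\cal E}[w]+CE\|w\|^2. \tag{6.2}$$

Thus ${\cal N}_n(E)$ is at least the dimension of any subspace on which the right side is negative.

For the upper bound, note that $\langle x\rangle^{-2}$ is compact on ${\cal L}$. By eq. (5.2), $V{\cal L}$ is closed, and $\|Vu\|^2\ge\|u\|^2/2$ on a subspace of finite codimension. Decompose any $\Psi$ in the domain of $H'_n$ as $Vu+\Phi$, with $\Phi$ orthogonal to $V{\cal L}$ and $u$ orthogonal to the kernel of $V$. We impose finitely many linear conditions, independent of $E$, so that $u$ lies in this subspace and $\Phi$ is orthogonal to ${\cal F}$.

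Write $u=\sigma(p)w$ with $w\in{\cal L}$, where $\sigma=(|p|^2/2v(p))^{1/2}\ge1$ for $|p|\le2$, extended to an element of $S(1)$. Then $\langle u,v(p)u\rangle=\|\nabla w\|^2/2$ and $\|u\|\ge\|w\|$. The cross term of eq. (5.4) is absorbed by the positive term of Lemma 1, at the cost of $C{\cal E}[u]$. With eqs. (5.3) and (6.1), we obtain

$$\langle\Psi,(H'_n-\Sigma+E)\Psi\rangle\ge D[w]-C{\cal E}[w]+\tfrac12E\|w\|^2 . \tag{6.3}$$

We can also discard any fixed disk $r<r_0$ in eq. (6.3). Indeed, $w=\chi(p/2)w$, so the $H^2$ norm of $w$ on the disk is bounded by a multiple of ${\cal E}[w]^{1/2}$. By Rellich's theorem, finitely many further linear conditions make its squared $H^1$ norm on the disk as small a multiple of ${\cal E}[w]$ as we please. The contribution of the disk is then absorbed by the exterior part of ${\cal E}[w]$, with $C$ replaced by $C+1$.

Outside the disk, the difference between $I_0$ and $2L/r^2$ is also controlled by ${\cal E}$. Both bounds have thus been reduced to the forms

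$$\int_{r>r_0}\Big\{\Big(\frac12\pm\frac Cr\Big)|\nabla w|^2+\frac{2}{r^2}\,\bar wLw\pm\frac{C}{r^3}|w|^2+\kappa^2|w|^2\Big\}\,d^2x . \tag{6.4}$$

Here $C\ge1$ does not depend on $r_0$, so we may choose $r_0=4C$. In each case $\kappa^2$ is a fixed multiple of $E$. The upper sign, with $w=0$ on the disk, gives the lower bound on ${\cal N}_n(E)$. The lower sign, with no boundary condition, gives the upper bound up to an additive constant.

What remains is the counting problem for an inverse square potential (compare [19]). For each of the $g$ components, put $w=f(t)e^{-il\theta}$ with $r=e^t$. Eq. (6.4) becomes a positive multiple of

$$\int_{\log r_0}^\infty\Big\{(1\pm2Ce^{-t})\big(|f'|^2+l^2|f|^2\big)+\big(-4l\pm2Ce^{-t}+2\kappa^2e^{2t}\big)|f|^2\Big\}\,dt, \tag{6.5}$$

in which $2Ce^{-t}\le1/2$. There are three cases.

1. For $l\le-1$ and for $l\ge9$ the form is nonnegative.

2. For $l=0$ and for $4\le l\le8$ we have $l^2-4l\ge0$. The negative part of the potential is $O(e^{-t})$, and Bargmann's bound [14] gives a number of negative eigenvalues which is bounded uniformly in $\kappa$.

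3. For $l=1,2,3$, put $s_l=\sqrt{l(4-l)}$ and $t_1=\log(1/\kappa)+1$. For small $\kappa$ the integrand is nonnegative when $t>t_1$. By bracketing, it suffices to count on $[\log r_0,t_1]$ with Dirichlet or Neumann conditions.

In the third case, write the zero energy equation as $-(Af')'+Wf=0$, and define the Prüfer angle by $\tan\vartheta=s_lf/(Af')$. Then

$$\vartheta'=\frac{s_l}{A}\cos^2\vartheta-\frac{W}{s_l}\sin^2\vartheta=s_l+O(e^{-t})+O(e^{2(t-t_1)}).$$

The error terms have bounded integrals. By Sturm's oscillation theorem, the number of negative eigenvalues is therefore

$$\frac{s_lt_1}{\pi}+O(1)=\frac{s_l}{2\pi}\log\frac1E+O(1),$$

for either sign and either boundary condition.

Since $s_1+s_2+s_3=2+2\sqrt3$, summing over $l$ and over the $g$ components gives eq. (3.3).

The count is finite for each $E>0$, so there is no essential spectrum below $\Sigma$. By eq. (3.5), the essential spectrum is exactly $[\Sigma,\infty)$. The count also diverges as $E\to0$. Hence $E_n<E_{n-1}$, and $E_n$ is an isolated eigenvalue of finite multiplicity. This closes the induction and proves statement 4. ∎

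For two vortices and one antivortex we can say more. Here $g=1$, and $V$ carries different values of $l$ into different eigenspaces of the angular momentum, which commutes with $H'_1$. The argument above may be restricted to any sum of these eigenspaces. There are thus exactly three infinite series of levels, and only finitely many other states below the threshold. In the three series, the $j$th binding energy lies between two fixed positive multiples of

$$e^{-2\pi j/\sqrt3},\qquad e^{-\pi j},\qquad e^{-2\pi j/\sqrt3},$$

respectively.

## §7. Conclusion

The two routes to a quantum theory of vortices lead to a single theory. Once the two constants left free by the classical energy are chosen, the algebra and the spectrum of [2] arise from Kirchhoff's hamiltonian. The state $|n\rangle$ consists of $n$ unit vortices sharing one Gaussian orbital. It has the highest energy among the states of $n$ like vortices, and is separated from all their internal excitations by the gap $3n/4$.

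The sectors which contain both signs have no counterpart in [2]. A pair far from a unit vortex moves like a free particle and feels the potential $2L/r^2$. For three values of its angular momentum this attraction overcomes the centrifugal barrier. The same happens when the vortex already carries any number of pairs, because only its net vorticity is felt at large distances. This is why the coefficient in eq. (3.3) depends on $n$ only through a degeneracy. It also follows that the bare vortex is not the lowest state of unit vorticity when the core energy satisfies $2\beta<-E_1$.

Our results have definite limits. They concern an incompressible film, without phonons or pair annihilation, and we have not derived that model from the helium atoms. The exponents $s_l$ depend on the ordering $H=T(K)$, which fixes the curvature of $v$ at the origin. We have not computed the degeneracies $g_n$ for $n\ge1$, nor shown that the ratios of successive binding energies converge. Finally, the statistical mechanics of the gas, which [2] proposed to compare with the classical theory, has not been treated here.
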